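\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{From weighted areas to Dehn functions of coabelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Llosa Isenrich bounded the Dehn function of a finitely presented coabelian subgroup in terms of an area-radius pair for the ambient group, and deduced a polynomial bound when the ambient group is hyperbolic. We give a short elementary proof of these results that needs no BNSR theory. We weight each conjugate of a relator exponentially by the size of the conjugator in the abelian quotient. For such weighted areas the estimate of Gersten and Short for a cyclic extension can be iterated.
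\end{abstract}

\maketitle

\section{Introduction}

A normal subgroup $N$ of a group $G$ is called \emph{coabelian} if $G/N$ is abelian. The geometry of such a subgroup can be very different from that of $G$. When both groups are finitely presented, one way to measure the difference is to compare their Dehn functions $\delta_N$ and $\delta_G$, which count the relations needed to fill null-homotopic words of a given length.

The comparison is of particular interest when $G$ is hyperbolic. Brady \cite{Bra} found a hyperbolic group that maps onto $\Z$ with finitely presented non-hyperbolic kernel. Gersten and Short \cite{GS} then showed that a finitely presented kernel of a map from a hyperbolic group onto $\Z$, or onto any free group, satisfies a polynomial isoperimetric inequality. Motivated by examples with quotient $\Z^k$, such as those in \cite{KL}, Llosa Isenrich proved the same for all abelian quotients.

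\begin{theorem}[{\cite[Theorem 1.1]{Llo}}]\label{thm:hyp}
Every finitely presented coabelian subgroup of a hyperbolic group has a Dehn function that is bounded above by a polynomial.
\end{theorem}

He derived this from the following general bound. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{Llo}}]\label{thm:main}
Let $(f,g)$ be an area-radius pair for a finite presentation of a group $G$, and let $N$ be a finitely presented coabelian subgroup of $G$. Then
\[
\delta_N(n)\preccurlyeq A^{g(n)}f(n)
\]
for some constant $A>1$.
\end{theorem}

Here $f$ and $g$ are simultaneous bounds on the area and the radius of van Kampen diagrams, and $\preccurlyeq$ is the usual comparison of Dehn functions; both notions are recalled in Section \ref{sec:weights}. We will not need the hypothesis $f(n)\geq n$ made in \cite{Llo}.

The proof in \cite{Llo} is based on Renz' work on the second BNSR invariant \cite{Ren}. It uses compactness of a sphere of characters to obtain finitely many local moves, applies them to a van Kampen diagram one vertex at a time, and controls the vertex degrees along the way. Our proof is an induction on the rank of $G/N$, and the inductive step consists of applying one homomorphism of free groups to a product of conjugates of relators.

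The obstacle to such an induction is that the cyclic case of Theorem \ref{thm:main}, which is contained in \cite[Theorem B]{GS}, assumes bounds on area and radius but gives only a bound on area. If one estimates the new radius by the new area, repeated application produces a tower of exponentials. However, the only information needed about a conjugator is its image in $G/N$, and this image is not changed by conjugation. We record it in a weighted area. The cyclic case then becomes an inequality between two weighted areas (Lemma \ref{lem:step}), and such inequalities can be composed.

Several ingredients come from earlier work. The key estimate in \cite{GS} is that a lift of an automorphism multiplies area by a bounded factor, and Lemma \ref{lem:subst} is its weighted form. The homomorphism that we apply is Reidemeister--Schreier rewriting. It is an instance of the push-down maps of \cite{ABILM}; see also \cite[Section 3]{Dis1} for cyclic extensions. Pushing a filling in one direction of $\Z^k$ at a time, while keeping track of its heights in the other directions, is the strategy that Dison used for certain coabelian subgroups of direct products \cite[Section 11]{Dis2}. Weighted Dehn functions, with different weights, appear in \cite{JR}. Our contribution is the observation that exponential weights make this strategy work for every finitely presented coabelian subgroup.

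As in \cite{Llo}, Theorem \ref{thm:main} also has the following consequence, which applies in particular to direct products of finitely many finitely generated free groups.

\begin{corollary}[{\cite[Corollary 1.3]{Llo}}]\label{cor:aut}
Every finitely presented coabelian subgroup of a synchronously or asynchronously automatic group has at most exponential Dehn function.
\end{corollary}

\noindent{\bf Structure.} Section \ref{sec:weights} fixes notation and introduces weighted areas. Section \ref{sec:proof} contains the inductive step and the proofs of the results above.

\section{Dehn functions and weighted areas}\label{sec:weights}

Let $\cP=\langle X\mid R\rangle$ be a finite presentation of a group $H$. For $u$ in the free group $F_X$ we write $\overline{u}$ for the element of $H$ that it represents. A word $w$ is \emph{null-homotopic} if $\overline{w}=1$, that is, if there is an identity
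\begin{equation}\label{eq:filling}
w=\prod_{i=1}^d u_ir_iu_i^{-1}\quad\text{in } F_X,\qquad u_i\in F_X,\ r_i\in R^{\pm1}.
\end{equation}
The least possible $d$ is denoted by $\Area_{\cP}(w)$. The \emph{Dehn function} $\delta_H(n)$ is the largest area of a null-homotopic word of length at most $n$. We write $\alpha\preccurlyeq\beta$ if $\alpha(n)\leq C\beta(Cn+C)+Cn+C$ for some $C\geq 1$ and all $n$, and $\alpha\asymp\beta$ if in addition $\beta\preccurlyeq\alpha$. We will use two standard facts (see \cite{Alo,Bri}).
\begin{itemize}
\item[(F1)] Up to $\asymp$, the function $\delta_H$ does not depend on $\cP$. If $H$ has finite index in a group $H'$, then $H'$ is finitely presented and $\delta_{H'}\asymp\delta_H$.
\item[(F2)] A van Kampen diagram for $w$ with $d$ two-cells yields an identity \eqref{eq:filling} in which each $u_i$ is the label of an edge path in the diagram starting at the base point.
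\end{itemize}
Functions $f,g$ form an \emph{area-radius pair} for $\cP$ if each null-homotopic word of length at most $n$ has a van Kampen diagram with at most $f(n)$ two-cells, all of whose vertices lie within distance $g(n)$ of the boundary.

Now fix a group $G$ and a homomorphism $\pi:G\to\Z^k$. The \emph{height} $\|a\|$ of $a\in G$ is the $\ell^1$-norm of $\pi(a)$. For all $a,b\in G$ we have
\[
\|ab\|\leq\|a\|+\|b\|\qquad\text{and}\qquad\|bab^{-1}\|=\|a\|,
\]
the latter because $\Z^k$ is abelian. From now on all presentations are finite presentations of subgroups of $G$, so every word $u$ has a height $\|u\|:=\|\overline{u}\|$.

\begin{definition}
Let $\lambda\geq1$ be an integer. The \emph{$\lambda$-weighted area} $\Area^{\lambda}_{\cP}(w)$ of a null-homotopic word $w$ is the minimum of $\sum_{i=1}^d\lambda^{\|u_i\|}$ over all identities \eqref{eq:filling}.
\end{definition}

For $\lambda=1$ this is the ordinary area. If $w_1,\dots,w_d$ are null-homotopic, then substituting an optimal identity for each of them and using subadditivity of the height gives
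\begin{equation}\label{eq:subadd}
\Area^{\lambda}_{\cP}\Big(\prod_{i=1}^d u_iw_iu_i^{-1}\Big)\leq\sum_{i=1}^d\lambda^{\|u_i\|}\Area^{\lambda}_{\cP}(w_i)
\end{equation}
for all $u_1,\dots,u_d\in F_X$.

\begin{lemma}\label{lem:subst}
Let $\cP=\langle X\mid R\rangle$ and $\cP'=\langle X'\mid R'\rangle$ be finite presentations of subgroups of $G$. Let $b\in G$, and let $\theta:F_X\to F_{X'}$ be a homomorphism with $\overline{\theta(x)}=b\overline{x}b^{-1}$ for all $x\in X$. For every $\lambda$ there is a constant $M$ such that
\[
\Area^{\lambda}_{\cP'}(\theta(w))\leq M\cdot\Area^{\lambda}_{\cP}(w)
\]
for all null-homotopic $w\in F_X$.
\end{lemma}

\begin{proof}
The map $\theta$ preserves heights and takes null-homotopic words to null-homotopic words. Let $M$ bound the finitely many numbers $\Area^{\lambda}_{\cP'}(\theta(r))$ with $r\in R^{\pm1}$. Now apply $\theta$ to an optimal identity \eqref{eq:filling} for $w$ and use \eqref{eq:subadd}.
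\end{proof}

\section{From cyclic extensions to coabelian subgroups}\label{sec:proof}

Let $G$ and $N$ be as in Theorem \ref{thm:main}. The preimage in $G$ of the torsion subgroup of $G/N$ contains $N$ with finite index. By (F1) we may therefore assume that $N$ is the kernel of a surjection $\pi:G\to\Z^k$. Heights will be taken with respect to $\pi$.

Choose $t_1,\dots,t_k\in G$ mapping to the standard basis of $\Z^k$, and put $G_l:=\langle N,t_1,\dots,t_l\rangle$. Then
\[
G_0=N,\qquad G_l=G_{l-1}\rtimes\langle t_l\rangle,\qquad G_k=G.
\]
Fix a finite presentation $\cP_0=\langle X_0\mid R_0\rangle$ of $N$. By successively adding the generator $t_l$ and relations describing its action on the previous generators, we obtain finite presentations $\cP_l=\langle X_l\mid R_l\rangle$ of the groups $G_l$, with $X_l=X_{l-1}\sqcup\{t_l\}$. The following lemma is the inductive step.

\begin{lemma}\label{lem:step}
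Let $1\leq l\leq k$. For every integer $\lambda\geq1$ there are integers $C,\mu\geq2$ such that
\[
\Area^{\lambda}_{\cP_{l-1}}(w)\leq C\cdot\Area^{\mu}_{\cP_l}(w)
\]
for all null-homotopic $w\in F_{X_{l-1}}$.
\end{lemma}

We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with $\lambda=1$ and apply Lemma \ref{lem:step} for $l=1,\dots,k$, taking each $\mu$ as the next $\lambda$. This gives $C,\mu\geq2$ such that
\begin{equation}\label{eq:main}
\Area_{\cP_0}(w)\leq C\cdot\Area^{\mu}_{\cP_k}(w)
\end{equation}
for all null-homotopic $w\in F_{X_0}$. It remains to bound the right-hand side using the presentation $\cP=\langle Y\mid S\rangle$ of $G$ for which $(f,g)$ is an area-radius pair.

Choose homomorphisms $\sigma:F_{X_0}\to F_Y$ and $\theta:F_Y\to F_{X_k}$ that preserve the represented elements of $G$. Let $L\geq1$ bound both the lengths of the words $\sigma(x)$, $x\in X_0$, and the heights of the letters in $Y$. Let $w$ be a null-homotopic word in $X_0^{\pm1}$ of length at most $n$, and let $m\geq Ln$. Then $\sigma(w)$ has a van Kampen diagram over $\cP$ with at most $f(m)$ two-cells and radius at most $g(m)$. Label its vertices by elements of $G$, starting with $1$ at the base point. Each boundary vertex lies within distance $L$ of a vertex labelled by an element of $N$, so all labels have height at most $L(g(m)+L)$. By (F2),
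\begin{equation}\label{eq:AR}
\Area^{\mu}_{\cP}(\sigma(w))\leq\mu^{L(g(m)+L)}f(m).
\end{equation}

For each of the finitely many letters $z\in X_0^{\pm1}$ write $z=e_z\cdot\theta\sigma(z)$, where $e_z\in F_{X_k}$ is null-homotopic. If $z_1,z_2,\dots$ are the letters of $w$, then
\[
w=\Big(\prod_i a_ie_{z_i}a_i^{-1}\Big)\cdot\theta\sigma(w),\qquad a_i:=\theta\sigma(z_1\cdots z_{i-1}).
\]
The $a_i$ represent elements of $N$ and thus have height $0$. By \eqref{eq:subadd} and Lemma \ref{lem:subst} there are constants $D$ and $M$, independent of $w$, with
\begin{equation}\label{eq:change}
\Area^{\mu}_{\cP_k}(w)\leq Dn+M\cdot\Area^{\mu}_{\cP}(\sigma(w)).
\end{equation}
Put $A:=\mu^L$. Together, \eqref{eq:main}, \eqref{eq:AR} and \eqref{eq:change} give a constant $C'$ such that
\[
\delta_N(n)\leq C'\big(A^{g(m)}f(m)+n\big)\qquad\text{for all } m\geq Ln.
\]
Hence $\delta_N(n)\preccurlyeq A^{g(n)}f(n)$.
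\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Write $X:=X_{l-1}$ and $t:=t_l$. Choose endomorphisms $\varphi_+$ and $\varphi_-$ of $F_X$ such that $\varphi_{\pm}(x)$ represents $t^{\pm1}\overline{x}t^{\mp1}$ for all $x\in X$. By Lemma \ref{lem:subst} there is an integer $\mu\geq\max\{\lambda,2\}$ such that $\varphi_+$ and $\varphi_-$ multiply $\Area^{\lambda}_{\cP_{l-1}}$ by at most $\mu$.

Let $K\leq F_{X_l}$ be the subgroup of words in which $t$ has exponent sum zero. This exponent sum is the $l$-th coordinate of the image of the word in $\Z^k$, so $R_l\subseteq K$. The group $K$ is free on the elements $x_j:=t^jxt^{-j}$, where $x\in X$ and $j\in\Z$. We can therefore define a homomorphism $p:K\to F_X$ by
\[
p(x_j):=\varphi_+^{\,j}(x)\quad\text{and}\quad p(x_{-j}):=\varphi_-^{\,j}(x)\qquad\text{for } j\geq0.
\]
It is the identity on $F_X$, and $p(v)$ represents the same element of $G$ as $v$ for all $v\in K$.

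For $r\in R_l^{\pm1}$ and $j\in\Z$ consider the null-homotopic word $r^{(j)}:=p(t^jrt^{-j})$. Choose $c\geq 0$ such that every $r\in R_l$ is a word in the $x_i$ with $|i|\leq c$. If $j\geq c$, then $t^jrt^{-j}$ involves only generators $x_i$ with $i\geq0$, and these satisfy $p(tx_it^{-1})=\varphi_+(p(x_i))$. The situation for $j\leq-c$ is symmetric. Thus
\[
r^{(j+1)}=\varphi_+\big(r^{(j)}\big)\quad\text{for } j\geq c,\qquad r^{(j-1)}=\varphi_-\big(r^{(j)}\big)\quad\text{for } j\leq-c.
\]
Let $C\geq2$ bound the $\lambda$-weighted areas of the finitely many words $r^{(j)}$ with $|j|\leq c$. By the choice of $\mu$,
\begin{equation}\label{eq:relators}
\Area^{\lambda}_{\cP_{l-1}}\big(r^{(j)}\big)\leq C\mu^{|j|}\qquad\text{for all } r\in R_l^{\pm1},\ j\in\Z.
\end{equation}

Now let $w\in F_X$ be null-homotopic, and let $w=\prod_iu_ir_iu_i^{-1}$ be an identity that realises $\Area^{\mu}_{\cP_l}(w)$. Write $u_i=v_it^{j_i}$ with $v_i\in K$. The $l$-th coordinate of $\pi(\overline{v_i})$ vanishes, so $\|u_i\|=\|v_i\|+|j_i|$. Applying $p$ gives
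\[
w=p(w)=\prod_i p(v_i)\,r_i^{(j_i)}\,p(v_i)^{-1}.
\]
Since $\|p(v_i)\|=\|v_i\|$ and $\lambda\leq\mu$, it follows from \eqref{eq:subadd} and \eqref{eq:relators} that
\[
\Area^{\lambda}_{\cP_{l-1}}(w)\leq\sum_i\lambda^{\|v_i\|}\cdot C\mu^{|j_i|}\leq C\sum_i\mu^{\|u_i\|}=C\cdot\Area^{\mu}_{\cP_l}(w).\qedhere
\]
\end{proof}

The two applications are obtained, as in \cite{GS,Llo}, by inserting known area-radius pairs.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
A hyperbolic group has an area-radius pair with $f(n)=O(n\log n)$ and $g(n)=O(\log n)$ \cite[Lemma 2.2]{GS}. For this pair the bound in Theorem \ref{thm:main} is at most polynomial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:aut}]
A synchronously or asynchronously automatic group has an area-radius pair with $f$ at most exponential and $g$ linear \cite[p.~69]{GS}. For this pair the bound in Theorem \ref{thm:main} is at most exponential.
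\end{proof}

\begin{remark}
The same proof gives Theorem \ref{thm:main} when $G/N=F_{T_1}\times\dots\times F_{T_k}$ is a direct product of finitely generated free groups, which also covers the free quotients of \cite{GS}. Take the height to be the word length of the image in $G/N$, and at the $l$-th stage adjoin lifts of all elements of $T_l$. Conjugation by $s\in T_l^{\pm1}$ preserves heights on $G_{l-1}$, so the proof of Lemma \ref{lem:subst} applies to a lift $\varphi_s$ of this conjugation to $F_{X_{l-1}}$. In the proof of Lemma \ref{lem:step}, let $K$ be the kernel of $F_{X_l}\to F_{T_l}$, replace the powers of $t$ by reduced words $\tau=s_1\cdots s_j\in F_{T_l}$, and put $p(\tau x\tau^{-1}):=\varphi_{s_1}\circ\dots\circ\varphi_{s_j}(x)$. If $|\tau|>c$, then multiplying $\tau$ on the right by a word of length at most $c$ does not change its first letter. Hence $r^{(s\tau)}=\varphi_s(r^{(\tau)})$ whenever $s\tau$ is reduced and $|\tau|>c$. This gives \eqref{eq:relators} with $|\tau|$ in place of $|j|$, and the rest is unchanged.
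\end{remark}

\end{document}
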